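\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{proposition}{Proposition}
\newcommand{\sn}{\mathsf s}
\newcommand{\cs}{\mathsf c}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\begin{document}

\noindent
{\bf \Large The monodromy group of the Selberg correlation integrals}

\begin{quote}\small
Forrester and Rains calculated the connection matrix of the rank $N+1$ Fuchsian system for Selberg correlation integrals, and from it the monodromy for generic parameters. We remove the genericity assumption. The monodromy matrices are given in product form for all parameters. For every irrational coupling $\lambda$ and every $N\ge5$ we find necessary and sufficient conditions for the monodromy to be irreducible, and for the differential Galois group to contain $SL_{N+1}$. The bound on $N$ is sharp. As an application, when the two endpoint exponents are rational and non-integer, the marginal eigenvalue densities of the Jacobi $\beta$ ensemble satisfy algebraic differential equations of order bounded in $N$ if and only if $\beta$ is rational.
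\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
The eigenvalues of the Jacobi $\beta$ ensemble, with $\beta=2\lambda$, are distributed on $[0,1]^N$ according to the Selberg density, which is proportional to
\[
F(\mathbf t)=\prod_{l=1}^Nt_l^{\lambda_1}(1-t_l)^{\lambda_2}\prod_{1\le j<k\le N}|t_k-t_j|^{2\lambda}.
\]
Our subject is the family of correlation integrals
\begin{equation}\label{I}
I_n(x)=\binom Nn\int_{[0,x]^n\times[x,1]^{N-n}}F(\mathbf t)\prod_{l=1}^N|x-t_l|^{\alpha-1}\,d\mathbf t\qquad(n=0,\dots,N),
\end{equation}
convergent for
\begin{equation}\label{range}
{\rm Re}\,\lambda_1,\ {\rm Re}\,\lambda_2>-1,\qquad{\rm Re}\,\alpha,\ {\rm Re}\,\lambda>0.
\end{equation}
With $\alpha=1$ they give the distribution of the number of eigenvalues in $(0,x)$. The density of the $(n+1)$-st smallest eigenvalue is
\begin{equation}\label{pN}
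p_N(n;x)\propto x^{\lambda_1}(1-x)^{\lambda_2}I_n(x)\Big|_{N\mapsto N-1,\ \alpha=2\lambda+1}.
\end{equation}

Extending work of Davis \cite{Da72}, Forrester and Rains \cite{FR12} characterized (\ref{I}) by a Fuchsian system of rank $N+1$. Their main result is the connection matrix between the Frobenius solutions and the integrals; other connection matrices had been found by Mimachi \cite{Mi07}. It yields the monodromy matrices provided there are no logarithmic terms, and it is argued in \cite[\S2.4]{FR12} that the monodromy is generically irreducible. That argument does not say which parameters are exceptional.

More recently Mimachi \cite{Mi24} gave a condition for irreducibility when $N=2$, the case of the Dotsenko--Fateev equation. For general $N$ the closest results concern the Lawrence representations of braid groups, whose three strand case corresponds to the present monodromy. For equal generic weights these are irreducible by Jackson and Kerler \cite{JK11}, and have Zariski dense projective image by Hanany \cite{Ha25}. Lacabanne, Tubbenhauer and Vaz \cite{LTV22} treat irreducibility for the pure braid group and unequal weights, under a weaker genericity hypothesis. We know of no necessary and sufficient condition for general $N$.

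Here we give such conditions for every irrational $\lambda$, by which we mean $\lambda\in\C\setminus\Q$. Put
\[
\kappa_0=\lambda_1+\alpha+(N-1)\lambda,\quad\kappa_1=\lambda_2+\alpha+(N-1)\lambda,\quad\kappa_\infty=\lambda_1+\lambda_2+(N-1)\lambda,
\]
and consider the requirements
\begin{gather}
\lambda_1+j\lambda,\ \ \lambda_2+j\lambda,\ \ \alpha+j\lambda,\ \ \lambda_1+\lambda_2+\alpha+(N-1+j)\lambda\ \notin\Z\quad(0\le j<N),\tag{A}\\
\text{at most one of $\kappa_0,\kappa_1,\kappa_\infty$ belongs to $\tfrac12+\Z$.}\tag{B}
\end{gather}
Our main result (Propositions \ref{irr} and \ref{main}) is that for irrational $\lambda$ and $N\ge5$:
\begin{enumerate}
\item \emph{The Zariski closure of the monodromy group contains $SL_{N+1}(\C)$ if and only if {\rm(A)} and {\rm(B)} hold.}
\item \emph{The monodromy is irreducible if and only if {\rm(A)} holds and, when $N$ is even, {\rm(B)} holds too.}
\end{enumerate}
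Both statements fail for $N=4$. On the way we obtain the monodromy matrices for all parameters, and for irrational $\lambda$ an exact criterion for logarithmic terms. We do not classify the exceptions for $N\le4$, and for rational $\lambda$ we prove only that the dimension of the group is bounded in $N$.

The application concerns nonlinear equations. For $\lambda=1$ the gap probabilities are governed by Painlev\'e VI whatever the value of $N$ \cite{FW04}, and one may ask which other couplings allow equations of fixed order. For $\lambda_1,\lambda_2\in\Q\setminus\Z$ we show that (\ref{pN}) satisfies such equations exactly when $\lambda$ is rational.

Our starting point is that the connection matrix of \cite{FR12} diagonalizes a bidiagonal matrix which has no poles. This matrix and its partner at $x=1$ define one of the modules for the Askey--Wilson algebra classified by Huang \cite{Hu15}, and (A) is his irreducibility condition. The monodromy matrices may generate a smaller algebra, and the main work is to decide when they do and to identify the group.

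\section{The monodromy matrices}
\subsection{Specification}
Write $q=e^{\pi i\lambda}$, $\sn(z)=2\sin\pi z$ and $\cs(z)=2\cos\pi z$. Matrices are indexed by $0,\dots,N$. For a parameter $\kappa$ and $k\in\Z$ set
\[
\delta_k=\kappa+(k-N)\lambda,\qquad\theta_k=\cs(\delta_{2k}),\qquad\sigma_k=k\delta_k,\qquad\tau_k=e^{2\pi i\sigma_k},
\]
so that
\begin{equation}\label{diff}
\theta_k-\theta_l=\sn((l-k)\lambda)\,\sn(\delta_{k+l}),\qquad\sigma_l-\sigma_k=(l-k)\delta_{k+l}.
\end{equation}
For irrational $\lambda$ at most one $\delta_r$ is rational, a fact we use repeatedly.

We take two results from \cite[Props.~1 and 4]{FR12}, in which $\kappa=\kappa_0$. First, the $I_n$ are the top components of vector solutions of a rank $N+1$ Fuchsian system with singular points $0,1,\infty$. The residues are polynomial in the parameters, and these solutions are analytic in the parameters on (\ref{range}). Second, for generic parameters the row vector $\mathbf I=[I_n]$ equals $[w_k]\,C$, where $w_k$ is $x^{\sigma_k}$ times a power series and $C$ is lower triangular. By (\ref{diff}) their formula for $C$ can be written
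\begin{equation}\label{C}
C_{k,n}=\prod_{j=n}^{k-1}\frac{b_j}{\theta_j-\theta_k}\quad(k\ge n),\qquad b_j=\sn((j+1)\lambda)\,\sn(\lambda_1+j\lambda).
\end{equation}

Let $A_0$ be the lower bidiagonal matrix with $(A_0)_{n,n}=\theta_n(\kappa_0)$ and $(A_0)_{n+1,n}=-b_n$. We see from (\ref{C}) that
\begin{equation}\label{CA}
CA_0={\rm diag}[\theta_k]\,C.
\end{equation}
Let $A_1$ be obtained from $A_0$ by interchanging $\lambda_1,\lambda_2$ and reversing the order of both rows and columns. For irrational $\lambda$ define also
\[
f_\kappa(z)=\sum_{k=0}^Nd_{0,k}\prod_{j=0}^{k-1}(z-\theta_j),\qquad
d_{n,k}=\frac{(-i)^{k-n}\exp\pi i\big(\sigma_n+\sigma_k-\binom{k-n}2\lambda\big)}{\sn(\lambda)\sn(2\lambda)\cdots\sn((k-n)\lambda)}.
\]
The coefficients of $f_\kappa$ are entire in $\kappa$.

\begin{proposition}\label{mon}
Throughout (\ref{range}), positive circuits about $0$ and $1$ take $\mathbf I$ to $\mathbf IM_0$ and $\mathbf IM_1$. Here $M_0$ is lower triangular, with entries given in terms of Gaussian binomial coefficients by
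\begin{equation}\label{M}
(M_0)_{k,n}=\tau_n(\kappa_0)\,e^{\pi i\alpha(k-n)}\binom kn_{\!q^2}\prod_{j=n}^{k-1}\big(e^{2\pi i(\lambda_1+j\lambda)}-1\big),
\end{equation}
and $M_1$ is related to $M_0$ as $A_1$ is to $A_0$. For irrational $\lambda$ we have $M_0=f_{\kappa_0}(A_0)$ and $M_1=f_{\kappa_1}(A_1)$. Moreover $f_\kappa(\theta_k)=\tau_k$ for $0\le k\le N$, and
\begin{equation}\label{der}
f_\kappa'(\theta_k)=-i(-1)^{\delta_{k+l}}\frac{(l-k)\,\tau_k}{\sn((l-k)\lambda)}\ne0\qquad\text{if }\theta_k=\theta_l,\ \ 0\le k<l\le N.
\end{equation}
\end{proposition}
\begin{proof}
Suppose first that the parameters are generic. We have $d_{n,n}=\tau_n$, and (\ref{diff}) gives $(\theta_k-\theta_n)d_{n,k}=d_{n+1,k}-d_{n,k-1}$. Thus $d_{n,k}$ is the divided difference of the values $\tau_j$ at $\theta_n,\dots,\theta_k$, and $f_\kappa$ is the Newton interpolation polynomial. By (\ref{CA}) the monodromy matrix $C^{-1}{\rm diag}[\tau_k]\,C$ equals $f_{\kappa_0}(A_0)$. Since $A_0$ is bidiagonal, the $(k,n)$ entry of this is $d_{n,k}\prod_{j=n}^{k-1}(-b_j)$, which simplifies to (\ref{M}).

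By the differential equation, the continuation of $\mathbf I$ along a fixed loop is continuous in the parameters, so the formulas extend to all cases. The substitution $t_l\mapsto1-t_l$ gives $M_1$. Finally, (\ref{der}) is the limit of $(\tau_l-\tau_k)/(\theta_l-\theta_k)$ as $\delta_{k+l}$ approaches an integer.
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item If ${\rm Re}(\lambda_1+\alpha)>0$, scaling $t_1,\dots,t_n$ by $x$ as in \cite[Prop.~2]{FR12} shows that $x^{-\sigma_n}I_n$ tends to a nonzero product of Selberg integrals as $x\to0^+$. The $I_n$ are then linearly independent, and $M_0,M_1$ generate the monodromy of the system.
\item Formula (\ref{M}) defines a group $\Gamma=\langle M_0,M_1\rangle$ acting on $V=\C^{N+1}$ for all complex parameters. The trace of a word in $M_0,M_1$ and the corresponding trace for the system are entire in the parameters, so they agree everywhere. Hence if either representation is irreducible the two are equivalent. Our criteria, proved for $\Gamma$, therefore hold for the system with arbitrary complex $\lambda_1,\lambda_2,\alpha$.
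\end{enumerate}

\subsection{Logarithmic terms}
\begin{proposition}
Assume (\ref{range}), with $\lambda$ irrational and ${\rm Re}(\lambda_1+\alpha)>0$. The expansion of $I_n$ about $0$ contains no power of $\log x$ beyond the first. It contains $\log x$ if and only if there are $k,l$ with $n\le k<l\le N$ such that
\[
\lambda_1+\alpha+(k+l-1)\lambda\in\Z\qquad\text{and}\qquad\lambda_1+j\lambda\notin\Z\quad(n\le j<l).
\]
\end{proposition}
\begin{proof}
By (\ref{diff}) no eigenvalue of $A_0$ is more than double, so the Jordan blocks of $M_0=f_{\kappa_0}(A_0)$ have size at most two. The function $I_n$ is free of logarithms exactly when the unipotent part of $M_0$ fixes the $n$-th coordinate vector, or equivalently the cyclic subspace which this vector generates under $A_0$. By (\ref{der}) this means that $A_0$ is diagonalizable there. Its minimal polynomial there is $\prod_{j=n}^{n'}(z-\theta_j)$, where $n'$ is the first $j\ge n$ with $b_j=0$ or $j=N$. The stated condition says that this has a repeated root.
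\end{proof}

\subsection{Action of the monodromy around $\infty$}
From here to the end of Section 3.2, $\lambda$ is irrational. We introduce a third matrix $A_\infty$, write $X,Y,Z$ for $A_0,A_1,A_\infty$ in some order, and write $\kappa_X,\kappa_Y,\kappa_Z$ for the matching parameters. The Askey--Wilson relations state that for each of the three cyclic orders
\begin{equation}\label{AW}
Z+\frac{qXY-q^{-1}YX}{q^2-q^{-2}}=\omega_Z:=\frac{\cs(\kappa_Z)\cs((N+1)\lambda)+\cs(\kappa_X)\cs(\kappa_Y)}{\cs(\lambda)}.
\end{equation}
We take the case $(X,Y,Z)=(A_0,A_1,A_\infty)$ as the definition of $A_\infty$.

\begin{proposition}[Huang {\cite[\S4]{Hu15}}]\label{huang}
All three relations (\ref{AW}) hold. Each $X$ has characteristic polynomial $\prod_{k=0}^N(z-\theta_k(\kappa_X))$ and trace $\cs(\kappa_X)\sn((N+1)\lambda)/\sn(\lambda)$. The triple acts irreducibly if and only if {\rm(A)} holds. Two irreducible triples of size $N+1$ which satisfy (\ref{AW}) and have the same three traces are conjugate.
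\end{proposition}

To translate from \cite{Hu15}, suppose no $b_j$ vanishes and rescale the basis so that the subdiagonal of $A_0$ consists of ones. The $(k-1,k)$ entry of $A_1$ becomes
\[
\sn(k\lambda)\,\sn((N-k+1)\lambda)\big(\cs(\kappa_0-\kappa_1+(2k-N-1)\lambda)-\cs(\kappa_\infty)\big).
\]
This is Huang's module $V_N(a,b,c)$ with $(a,b,c)=(e^{\pi i\kappa_0},e^{-\pi i\kappa_1},e^{\pi i\kappa_\infty})$. His criterion is that $abc$, $a^{-1}bc$, $ab^{-1}c$, $abc^{-1}$ avoid $\{q^{1-N},q^{3-N},\dots,q^{N-1}\}$, which is (A). If some $b_j=0$, then (A) fails, the first $j+1$ coordinate vectors span an invariant subspace, and the identities follow by continuity.

By (\ref{AW}) any two of the matrices generate the third. Eliminating $Z$ shows that, in any order,
\[
X^2Y-\cs(2\lambda)XYX+YX^2-\sn(2\lambda)^2Y\in\C+\C X.
\]
Since $z^2-\cs(2\lambda)z\theta_k+\theta_k^2-\sn(2\lambda)^2=(z-\theta_{k-1})(z-\theta_{k+1})$, the generalized eigenspaces $V(\theta)$ of $X$ satisfy
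\begin{equation}\label{tri}
YV(\theta_k)\subset V(\theta_{k-1})+V(\theta_k)+V(\theta_{k+1}).
\end{equation}

Call $X$ \emph{regular} if no $\delta_r(\kappa_X)$, $r\in\Z$, is an integer. Then the $\theta_k$, $k\in\Z$, are distinct, and $Y$ is tridiagonal in an eigenbasis $e_0,\dots,e_N$ of $X$, which we call the $X$-basis. Under (A) it is \emph{unreduced}, meaning that all entries adjacent to the diagonal are nonzero, since otherwise $X$ and $Y$ would share an invariant subspace. Recall that an eigenvector of an unreduced tridiagonal matrix vanishes neither at an end coordinate nor at two consecutive coordinates.

Put $T_X=f_{\kappa_X}(X)$, abbreviated to $T_0=M_0$, $T_1=M_1$ and $T_\infty$. In the diagonalizable case these are the inverse squares of Terwilliger's pseudo intertwiners, and the calculations in the next two proofs are close to those of \cite{Te17}, where the $T_X$ are also expanded as polynomials in $X$.

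\begin{proposition}
We have
\begin{equation}\label{prod}
T_0T_1T_\infty=\exp\big(\pi iN(\kappa_0+\kappa_1+\kappa_\infty-(N-1)\lambda)\big).
\end{equation}
\end{proposition}
\begin{proof}
Assume first that (A) holds and all three matrices are regular. For a cyclic order let $Z'$ be defined by (\ref{AW}) with $X,Y$ interchanged. In the $X$-basis $Z$ and $Z'$ have the same diagonal, while
\[
Z_{k+1,k}=-e^{\pi i\delta_{2k+1}}Y_{k+1,k},\qquad Z_{k,k+1}=-e^{-\pi i\delta_{2k+1}}Y_{k,k+1},
\]
and for $Z'$ the exponents change sign. As $\tau_{k+1}/\tau_k=e^{2\pi i\delta_{2k+1}}$ we get $T_XZ'T_X^{-1}=Z$, and likewise $T_YZT_Y^{-1}=Z'$. Hence $T_XT_Y$ commutes with $Z$. So $T_0T_1T_\infty$ commutes with $A_\infty$ and $A_0$, and is scalar.

By continuity it is scalar for all $\lambda_1,\lambda_2,\alpha$. Determinants show that (\ref{prod}) holds up to a root of unity $\zeta$, necessarily constant. When $\lambda_1=0$ the zeroth coordinate vector is an eigenvector of $T_0T_1$ with eigenvalue $\tau_N(\kappa_1)$, which is then the right side of (\ref{prod}). So $\zeta$ is one of the $\tau_k(\kappa_\infty)$, and taking $\lambda_2$ generic gives $\zeta=1$.
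\end{proof}

\begin{proposition}\label{diag}
Assume {\rm(B)} and let $X$ be regular. In the $X$-basis put $g_k=Y_{k,k}+Y_{k+1,k+1}$. Neither of the sequences $Y_{k,k}$ and $g_k$ takes any value three times, and $g_k$ vanishes at most once.
\end{proposition}
\begin{proof}
The diagonal entries of (\ref{AW}) give $Z_{k,k}+\theta_kY_{k,k}/\cs(\lambda)=\omega_Z$, and the same with $Y,Z$ interchanged. Solving, and writing $\eta_k=\cs(\delta_{2k+1})$, we find
\[
Y_{k,k}=\cs(\lambda)\frac{\cs(\lambda)\omega_Y-\omega_Z\theta_k}{\cs(\lambda)^2-\theta_k^2},\qquad
g_k=\cs(\lambda)^2\frac{\cs(2\lambda)\omega_Y-\omega_Z\eta_k}{\cs(2\lambda)^2-\eta_k^2}.
\]
For the second formula use $\cs(\lambda)^2-\theta_k^2=\sn(\delta_{2k-1})\sn(\delta_{2k+1})$. By regularity the denominators are nonzero, the $\theta_k$ are distinct, and so are the $\eta_k$. The claims follow unless $\omega_Y=\omega_Z=0$. In that case $Y$ and $Z$ are traceless, so $\cs(\kappa_Y)=\cs(\kappa_Z)=0$, contrary to (B).
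\end{proof}

\section{Properties of the monodromy group}
\subsection{Irreducibility}
There are two obstructions, valid for all $N$. If (A) fails then $\Gamma$ is reducible, by Propositions \ref{mon} and \ref{huang}.

Suppose instead that (A) holds and $\kappa_X,\kappa_Y\in\frac12+\Z$. Then $\omega_X=\omega_Y=0$, and $(-X,-Y,Z)$ satisfies (\ref{AW}) with unchanged traces. So some $J$ conjugates $X,Y$ to $-X,-Y$. It is not scalar, but $J^2$ is. For both $X$ and $Y$ we have $\theta_{N-k}=-\theta_k$ and $\tau_{N-k}=(-1)^N\tau_k$, whence
\begin{equation}\label{J}
JT_XJ^{-1}=(-1)^NT_X,\qquad JT_YJ^{-1}=(-1)^NT_Y.
\end{equation}
By (\ref{prod}), $\Gamma$ preserves each of the two eigenspaces of $J$ if $N$ is even, and permutes them if $N$ is odd.

\begin{proposition}\label{irr}
Let $\lambda$ be irrational and $N\ge5$. Then $\Gamma$ is irreducible if and only if {\rm(A)} holds and either $N$ is odd or {\rm(B)} holds.
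\end{proposition}
\begin{proof}
Necessity has just been shown. Assume (A), and let $W$ be a proper nonzero $\Gamma$-invariant subspace. It is preserved by all three $T_X$, but by at most one $X$.

Suppose $X$ does not preserve $W$. Then $X$ is not a polynomial in $T_X$, so by (\ref{der}) there are $k,l$ with $\tau_k=\tau_l$ and $\theta_k\ne\theta_l$. By (\ref{diff}), some $\delta_r$ is rational with denominator $h=h_X\ge2$, and $X$ is regular. The eigenspaces of $T_X$ are the planes $\langle e_k,e_l\rangle$ belonging to the \emph{pairs}
\[
0\le k<l\le N,\qquad k+l=r,\qquad h\mid l-k,
\]
together with the remaining coordinate lines. If (B) fails, some such $X$ has $r=N$ and $h=2$, and the existence of a pair forces $N$ to be even. It remains to assume (B) and reach a contradiction.

Give each index $k$ one of three types: \emph{inner} if $e_k\in W$, \emph{outer} if the $k$-th coordinate vanishes on $W$, and \emph{mixed} otherwise. As $W$ is the sum of its intersections with the eigenspaces of $T_X$, the mixed indices come in pairs. Thus $W$ is spanned by the inner $e_k$ and one vector $e_k+ae_l$, $a\ne0$, for each mixed pair. Transposing all matrices and replacing $W$ by its annihilator interchanges inner and outer; we refer to this as duality.

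Let $S_X$ and $P_X$ be diagonal in the $X$-basis, with respective entries
\begin{equation}\label{S}
\theta_k+\theta_{r-k}=\cs(\delta_r)\,\cs((2k-r)\lambda)\qquad\text{and}\qquad\theta_k\theta_{r-k}.
\end{equation}
They are polynomials in $T_X$, so preserve $W$, and $X^2=XS_X-P_X$. In particular $W+XW$ is $X$-invariant.

Now fix $X,Y$, neither of which preserves $W$. Unless stated otherwise, coordinates, types and $r$ refer to $X$. The indices $N-1,N$ are not both outer. Otherwise the last coordinate would vanish on $W+YW$, which contains an eigenvector of $Y$. By duality they are not both inner.

\smallskip
\emph{Case 1: one of $h_X,h_Y$ equals $2$.} By (B) we may name $X,Y$ so that $h_Y=2$ and $\kappa_X\notin\frac12+\Z$. Then $S_Y=0$, so $Y^2$ preserves $W$. This matrix is pentadiagonal, its outermost diagonals have no zero entry, and its $(k,k+1)$ and $(k+1,k)$ entries are nonzero multiples of $g_k$.

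If $(Y^2)_{k',k}\ne0$ and $|k+k'-r|>2$, then $k$ and $k'$ have the same type. Indeed, if $k$ is inner, the projection of $Y^2e_k$ to the $T_X$-eigenspace containing $e_{k'}$ is a nonzero multiple of $e_{k'}$. The other implications follow by symmetry and duality.

Reversing the basis if necessary, assume $r\le N$. If $N-1$ and $N$ were both mixed we would have $r=N$ and $h_X=2$, so that $\kappa_X\in\frac12+\Z$. Hence their types differ, and $g_{N-1}=0$. If $r=N$ then symmetrically $g_0=0$. If $r<N$ then $2N-3-r>2$, so $N-2$ has the type of $N$, and $g_{N-2}=0$. Both conclusions contradict Proposition \ref{diag}.

\smallskip
\emph{Case 2: $h_X,h_Y\ge3$.} For either matrix, the widths $l-k$ of the pairs are at least $3$ and are spaced by ${\rm lcm}(2,h)\ge4$. So no two consecutive indices are mixed. The number of pairs is at most $N/h$, and at most $\lfloor(N+3)/6\rfloor$ if $h=3$, hence always at most $N/4$.

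By duality we may assume that one of $N-1,N$ is outer. An eigenvector of $Y$ lying in $W$ must then vanish at $N-1$, so has eigenvalue $Y_{N,N}$. Thus $Y$ has at most one inner index. Suppose $W$ contained an eigenvector of $X$. In the $Y$-basis it would have at most $N/2+1$ nonzero coordinates, including both ends, and no two consecutive zeros. Its support would be the set of even indices, giving $X_{0,0}=X_{2,2}=X_{4,4}$ in that basis, contrary to Proposition \ref{diag}. So $X$ has no inner index.

Let $v=e_k+ae_l\in W$ belong to the widest mixed pair. Both $S_Yv$ and $YS_Yv-Y^2v$ lie in $W$. Suppose $S_Yv$ involves another pair, and let $(k',l')$ be the narrowest one involved, so that $k+2\le k'\le l'-3$ and $l'\le l-2$. At the outer index $k'+1$ the vector $YS_Yv$ is nonzero while $Y^2v$ vanishes, which is impossible. So $v$ is an eigenvector of $S_Y$. Since $h_Y\ne2$, (\ref{S}) shows that the eigenspaces of $S_Y$ have dimension at most two. Therefore, for some scalars $\mu,\nu$,
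\begin{equation}\label{quad}
(Y^2-\mu Y+\nu)(e_k+ae_l)=0.
\end{equation}

The coordinates $k-2$ and $l+2$ of (\ref{quad}) show that $k\le1$ and $l\ge N-1$, and the coordinate $k+2$ shows that $l-k\le4$. If $l-k=4$, the coordinates $k+1$, $l-1$ and one of $k-1$, $l+1$ give $g_j=\mu$ for three values of $j$, contrary to Proposition \ref{diag}. This leaves $N=5$ and $(k,l)=(1,4)$. There is then no other pair, so $W=\C v$.

As its zeroth coordinate vanishes, $v$ is an eigenvector of neither $Y$ nor $Z$. So for each of them it belongs to a mixed pair. It is annihilated by a quadratic in $X$, so the argument applied to (\ref{quad}) shows that these pairs are also $(1,4)$. Thus $\kappa_0,\kappa_1,\kappa_\infty$ are rational, and each $T_X$ multiplies $v$ by $e^{2\pi i(\kappa_X-4\lambda)}$. Now (\ref{prod}) gives $12\lambda-10\lambda\in\Q$, a contradiction.
\end{proof}

\noindent{\bf Remark.}
The bound $N\ge5$ is sharp. Take $N=4$ and $\lambda_1=\lambda_2=\alpha=\frac16-\lambda$, so that (A) and (B) hold and each $\kappa_X=\frac13+\lambda$. Each $T_X$ is diagonalizable with $\tau_0=\tau_3=1$, and $T_0T_1T_\infty=1$. For an irreducible triple of size $5$ with product $1$, Scott's inequality \cite{Sc77} requires $\sum_X{\rm rank}(T_X-1)\ge10$. Here the sum is $9$, so $\Gamma$ is reducible.

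\subsection{The Zariski closure}
We follow the familiar strategy of recognizing an irreducible group from the spectrum of one element; see e.g.~\cite{Ka90,FLW02}. In the present case the spectrum is a quadratic sequence.

\begin{proposition}\label{spec}
Let $N\ge5$ and $\rho\in\mathbb R$, and let $H$ be diagonal with multiset of eigenvalues $\Sigma=\{(k-\rho)^2\}_{k=0}^N$. Let $\gamma>0$ be the difference of its two smallest distinct values. Then
\begin{enumerate}
\item[(i)] any $E$ with $[H,E]=\gamma E$ has rank at most $2$;
\item[(ii)] $\Sigma$ is not a multiset union $\Sigma'\cup(\Sigma'+d)$ with $d>0$;
\item[(iii)] $\Sigma$ is not symmetric about its mean.
\end{enumerate}
\end{proposition}
\begin{proof}
If $2\rho\in\Z$, or if the index nearest $\rho$ is $0$ or $N$, the gaps between successive distinct values strictly increase. Then only one pair of values differs by $\gamma$, and multiplicities are at most two. Otherwise, for some $0<\epsilon<\frac12$, $\Sigma$ is a subsequence of
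\[
\epsilon^2<(1-\epsilon)^2<(1+\epsilon)^2<(2-\epsilon)^2<(2+\epsilon)^2<\cdots
\]
containing the first three terms. The gaps here are $\gamma,4\epsilon,3\gamma,8\epsilon,5\gamma,\dots$. So apart from the first gap, any difference not exceeding $\gamma$ is one of the gaps $4j\epsilon$. In both cases (i) follows.

Suppose $\Sigma=\Sigma'\cup(\Sigma'+d)$. Then $d\ge\gamma$, and $d\ne\gamma$ by (i) since $|\Sigma'|\ge3$. The two smallest values therefore lie in $\Sigma'$, and their translates are another pair with difference $\gamma$. So we are in the second case, and the translates are $(j\mp\epsilon)^2$ with $4j\epsilon=\gamma$ and $j\ge2$. But then $(1+\epsilon)^2\in\Sigma'$ too, and the difference $4\epsilon<\gamma$ occurs twice, which is impossible. This proves (ii).

For (iii) let $\langle\cdot\rangle$ be the average over $k$, and put $j=k-N/2$, $u=j^2-\langle j^2\rangle$ and $n=N+1$. The third central moment of $\Sigma$ is $\langle u^3\rangle+3(N-2\rho)^2\langle u^2\rangle$, and $\langle u^3\rangle=(n^2-1)(n^2-4)(n^2-16)/3780>0$.
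\end{proof}

\begin{proposition}\label{main}
Let $\lambda$ be irrational and $N\ge5$. The Zariski closure of $\Gamma$ contains $SL_{N+1}(\C)$ if and only if {\rm(A)} and {\rm(B)} hold.
\end{proposition}
\begin{proof}
Necessity follows from the discussion around (\ref{J}). Assume (A) and (B). Let $G$ be the Zariski closure of $\C^*\Gamma$, and $\mathfrak g$ its Lie algebra. By Proposition \ref{irr}, $G$ is irreducible and hence reductive. On taking commutators, it suffices to show that $G=GL(V)$.

For each $X$ choose a $\Q$-linear map $\phi:\C\to\Q$ with $\phi(1)=0$ and $\phi(\lambda)=1$, and with $\phi(\kappa_X)\ne0$ unless $\kappa_X\in\Q$. The semisimple part of $T_X$ lies in $G$. The closure of the group it generates is defined by the multiplicative relations among the $\tau_k$, and $\prod\tau_k^{n_k}=1$ implies $\sum n_k\phi(\sigma_k)=0$. Adding a scalar, we obtain $H_X\in\mathfrak g$ which acts on $V(\theta_k)$ as $(k-\rho)^2$, where $2\rho=N-\phi(\kappa_X)$.

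\smallskip
\emph{Step 1: $V$ is isotypic under $\mathfrak g$.} The group $G$ permutes the isotypic components transitively. A cycle of length $m$ for $T_X$ gives $m$ distinct eigenvalues whose ratios are roots of unity, so $m\le2$ by (\ref{diff}). The three permutations thus have square $1$ and, by (\ref{prod}), product $1$. They generate an abelian group, which being transitive acts freely. If there is more than one component, at least two of the $T_X$ therefore fix none, and are conjugate to $-T_X$. For such an $X$ there is an $r$ such that every index $k$ has a partner $r-k$ with $\tau_{r-k}=-\tau_k$. So $r=N$ is odd, and the middle pair gives $\kappa_X\in\frac12+\Z$. This contradicts (B).

\smallskip
\emph{Step 2: either $G=GL(V)$, or}
\begin{equation}\label{tens}
V=U\otimes V',\qquad\dim U=2,\qquad G\subset GL(U)\otimes GL(V').
\end{equation}
The eigenvalues of $H_X$ are at most double. So if $\mathfrak g$ is reducible, $V$ is the sum of two copies of an irreducible $V'$. Then $G$ normalizes $1\otimes{\rm End}\,V'$, which gives (\ref{tens}).

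Suppose $\mathfrak g$ is irreducible. Put $\mathfrak s=[\mathfrak g,\mathfrak g]$ and take a Cartan subalgebra containing $H_X$. The space $V$ is generated from the lowest eigenspace of $H_X$ by root vectors which raise the eigenvalue. One of them, $E$, must raise it by exactly $\gamma$, and so has rank at most $2$.

If $\mathfrak s$ is not simple, write $V=U\otimes V'$, with the simple factor containing $E$ acting on $V'$ and the other factors on $U$. The rank of $E$ is a multiple of $\dim U$, so $\dim U=2$. Since $\dim V'\ge3$, $G$ cannot interchange the two factors, and (\ref{tens}) holds.

If $\mathfrak s$ is simple, $V$ is not self-dual, by Proposition \ref{spec}(iii). So $\mathfrak s$ has type $A_m$ ($m\ge2$), $D_m$ ($m\ge5$ odd) or $E_6$. All roots are then conjugate, and $E$ is a root vector of a subalgebra $\mathfrak{sl}_3$. The $\mathfrak{sl}_3$-module of highest weight $(m_1,m_2)$ contains root strings of dimensions $m_1+m_2+1$ and $m_1+m_2$, so $E$ has rank at least $3$ on it if $m_1+m_2\ge2$. Hence $E^2=0$ and $V$ is minuscule. The minuscule modules which are not self-dual are among the $\Lambda^j\C^{m+1}$, the half-spin modules, and the $27$-dimensional modules \cite[Ch.~VIII, \S7]{Bo05}. On these $E$ has rank $\binom{m-1}{j-1}$, $2^{m-3}$ and $6$ respectively. As $\Lambda^2\C^4$ is self-dual, only $\C^{m+1}$ and its dual remain, and $G=GL(V)$.

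\smallskip
\emph{Step 3: (\ref{tens}) is impossible.} If it holds, Proposition \ref{spec}(ii) shows that each $H_X$ lies in $1\otimes{\rm End}\,V'$. All its eigenvalues are then double, so $2\rho=N$ and $\kappa_X\in\Q$. Its eigenspaces $V(\theta_k)+V(\theta_{N-k})$, $k<N/2$, have the form $U\otimes v_k^X$ for a basis $\{v_k^X\}$ of $V'$.

Choose $Y$ with $\kappa_Y\notin\frac12+\Z$ and write $T_Y=g\otimes g'$. The factor $g$ is not scalar, since otherwise by (\ref{prod}) $G$ would fix a line in $U$. Let $K$ be its traceless part. On $U\otimes v_k^Y$ the matrix $T_Y$ is a multiple of $g$ and commutes with $Y$. Hence
\[
Y=1\otimes Y'+K\otimes Y'',
\]
with $Y',Y''$ diagonal in the basis $\{v_k^Y\}$.

We claim that $1,Y',Y''$ are linearly independent. Put $m=N-2k$, which takes the values $1,3,5$ at least. Up to a nonzero constant the entries of $Y'$ are $\cs(m\lambda)$. If $\kappa_Y\notin\Z$, then by (\ref{diff}) those of $Y''$ are, up to a nonzero constant, $\pm\sn(m\lambda)$. The claim follows because three distinct points of the conic $y^2+z^2=4$ are not collinear. If $\kappa_Y\in\Z$, then $K$ is nilpotent and $T_Y$ acts on $U\otimes v_k^Y$ as $\tau_k+f'_{\kappa_Y}(\theta_k)Y''_{k,k}K$. This is proportional to $g$, so by (\ref{der}) the entries of $Y''$ are, up to a nonzero constant, $\sn(m\lambda)/m$. The claim now follows from
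\[
\det\Big[\,1,\ \cs(m\lambda),\ \frac{\sn(m\lambda)}{m\,\sn(\lambda)}\Big]_{m=1,3,5}=\frac2{15}\,\cs(\lambda)\,\sn(\lambda)^6\ne0.
\]

On the other hand, for $X\ne Y$, (\ref{tri}) shows that $Y'$ and $Y''$ are tridiagonal in the basis $\{v_k^X\}$. No entry adjacent to the diagonal vanishes for both, as $X,Y$ act irreducibly. So some $Y'+aY''$ is unreduced. Any matrix commuting with it is a polynomial in it of degree less than $\dim V'$, and such a polynomial is tridiagonal only if its degree is at most one. Applied to $Y''$, this contradicts the claim.
\end{proof}

\subsection{The case $\lambda\in\Q$}
Forrester and Rains noticed a congruence property of $C$ for rational $\lambda$, and pointed out that it leads to equations of lower order \cite[\S2.4]{FR12}. Formula (\ref{M}) makes this quantitative, for all values of the other parameters.

\begin{proposition}\label{rat}
If $\lambda$ is rational with denominator $h$, then for every $N$ the Zariski closure of $\Gamma$ has dimension at most $(2h-1)^2+4$.
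\end{proposition}
\begin{proof}
The right side $m_{k,n}$ of (\ref{M}), taken as zero unless $0\le n\le k$, is independent of $N$. Since $q^2$ is a primitive $h$-th root of unity, the $q$-Lucas theorem gives $\binom{k+h}n_{q^2}=\binom k{n-h}_{q^2}+\binom kn_{q^2}$. Therefore
\[
m_{k+h,n}=a\,m_{k,n-h}+b\,m_{k,n},\qquad a=e^{2\pi ih(\lambda_1+\alpha)},\quad b=(-e^{\pi i\alpha})^h(1-e^{2\pi ih\lambda_1}).
\]
Let $\mathcal P_N$ be the space of forms of degree $N$ in $u,v$. The transpose of $M_0$ acts on it by $R(u^kv^{N-k})=\sum_nm_{k,n}u^nv^{N-n}$, and for any form $P$
\[
R(v^hP)=v^hR(P),\qquad R(u^hP)=(au^h+bv^h)R(P).
\]
The same holds for $M_1$ with $u\leftrightarrow v$ and $\lambda_1\leftrightarrow\lambda_2$. So $L=\langle u^h,v^h\rangle$ is invariant, and multiplication $L\otimes\mathcal P_{N-h}\to\mathcal P_N$ is equivariant. It is onto when $N\ge2h-1$. Thus $\mathcal P_N$ is a quotient of some $L^{\otimes j}\otimes\mathcal P_{N'}$ with $N'\le2h-2$, and the Zariski closure on $\mathcal P_N$ is a quotient of a closed subgroup of $GL(L)\times GL(\mathcal P_{N'})$.
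\end{proof}

\subsection{Differential equations for $p_N(n;x)$}
Let ${\rm ord}\,y$ be the least $m$ such that $P(x,y,y',\dots,y^{(m)})=0$ for some nonzero polynomial $P$.

\begin{proposition}
Let the parameters be real and satisfy (\ref{range}).
\begin{enumerate}
\item[(i)] If $\lambda$ is irrational, $N\ge5$, and {\rm(A)} and {\rm(B)} hold, then ${\rm ord}\,I_n=N+1$ for $0\le n\le N$.
\item[(ii)] If $\lambda$ is irrational, $N\ge6$, and $\lambda_1,\lambda_2\in\Q\setminus\Z$, then ${\rm ord}\,p_N(n;\cdot)=N$ for $0\le n<N$.
\item[(iii)] If $\lambda$ is rational with denominator $h$, then ${\rm ord}\,I_n$ and ${\rm ord}\,p_N(n;\cdot)$ are at most $(2h-1)^2+5$ for all $N$ and $n$.
\end{enumerate}
\end{proposition}
\begin{proof}
The number ${\rm ord}\,y$ is the transcendence degree of $\C(x,y,y',\dots)$ over $\C(x)$. For $y$ in a Picard--Vessiot field, the Galois correspondence identifies it with the dimension of the orbit of $y$ under the differential Galois group. For a Fuchsian system this group is the Zariski closure of the monodromy \cite[Chs.~1 and 5]{PS03}.

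The map $v\mapsto\mathbf Iv$ from $V$ onto the span of the $I_n$ is equivariant, and each $I_n$ is positive on $(0,1)$. In case (i) the map is injective by irreducibility, and by Proposition \ref{main} every nonzero orbit has dimension $N+1$.

The prefactor in (\ref{pN}) only multiplies $M_0,M_1$ by scalars. In case (ii), with $N\mapsto N-1$ and $\alpha=2\lambda+1$, every number occurring in (A) or (B) is irrational except $\lambda_1$ and $\lambda_2$ themselves. So the argument for (i) applies. Part (iii) follows from Proposition \ref{rat}, allowing one further dimension for the scalars.
\end{proof}

\end{document}
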